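\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Nekrasov--Okounkov type formula for $\widetilde{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2015, P\'etr\'eolle expanded every complex power of the Euler product as a sum over doubled distinct partitions, weighted by signed hook lengths. We give a short and self-contained proof of his formula, without Macdonald identities, $t$-cores or characters. Cauchy's formula turns the sum into a determinant. As commutators have trace zero, the logarithm of this determinant is quadratic in the parameter, and three evident values identify it.
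\end{abstract}

\maketitle

\section{Introduction}

The powers of the Euler product $\prod_{k\geq1}(1-x^k)=x^{-1/24}\eta(x)$, where $\eta$ is the Dedekind function and $|x|<1$, can be expanded in terms of hook lengths. The first such expansion is due to Nekrasov and Okounkov \cite{NO} and to Westbury \cite{WEST}:
\begin{equation}\label{nekrasov}
\prod_{k \geq 1} (1-x^k)^{z-1} = \sum_{\lambda} x^{|\lambda|} \prod_{h\in \mathcal{H}(\lambda)} \left( 1-\frac{z}{h^2} \right).
\end{equation}
Here $\lambda$ runs over all partitions and $z$ is complex. Han \cite{HAN} deduced \eqref{nekrasov} from the Macdonald identity \cite{ARS} of type $\widetilde{A}$, and asked what the other affine types would give \cite[Problem 6.4]{HAN09}. P\'etr\'eolle settled the case of type $\widetilde{C}$ with the following result, whose notation is explained in Section~\ref{section1}.

\begin{Theorem}[{\cite[Theorem 1.1]{PET}}]\label{main}
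Let $t$ be a complex number. Then
\begin{equation}\label{eqmain}
\prod_{k \geq 1}(1-x^k)^{2t^2+t} = \sum_{\lambda \in DD}\delta_\lambda\, x^{|\lambda|/2} \prod_{h \in \mathcal{H}(\lambda)} \left( 1- \frac{2t+2}{h\, \varepsilon_h }\right),
\end{equation}
both as formal power series in $x$ and as functions of $x$ for $|x|<1$.
\end{Theorem}

We know of three earlier proofs. The original one starts from the Macdonald identity of type $\widetilde{C}_t$. It converts lattice vectors into pairs of $(t+1)$-cores through the bijections of \cite{GKS}, rewrites the summands by means of compact sets, interpolates in $t$, and finally merges each pair into one partition. The second, due to King and outlined in \cite[Remark 1.3]{PET}, combines an expansion in formal symplectic characters \cite{KING89} with the dimension formula of El Samra and King \cite{KS}. The third, due to Wahiche \cite{WAH}, obtains \eqref{eqmain} as the limit of a $q$-analogue, which comes from the multivariate Macdonald identity and the Littlewood decomposition. Thus each of them imports a deep expansion of an infinite product, and then translates it into hook lengths.

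The proof given here needs no such input. Set $u:=2t+2$ and let $F$ be the right-hand side of \eqref{eqmain}. The claim is that
\begin{equation}\label{eqlog}
\log F=\frac{(u-1)(u-2)}{2}\sum_{k\geq1}\log(1-x^k).
\end{equation}
This is evident for $u=0,1,2$, so it is enough to prove that $\log F$ has degree at most $2$ in $u$. To this end we write $F$ as a determinant and differentiate its logarithm three times. The result is the trace of a commutator, and so it vanishes. The only results used without proof are Cauchy's determinant, the expansion of $\det(1+K)$ in principal minors, and Jacobi's formula for the derivative of a determinant.

\begin{Remark}\label{credit}
Both steps adapt known techniques. Borodin and Olshanski \cite{BO} used Frobenius coordinates and Cauchy's determinant to write weights on partitions as principal minors. Sums of Nekrasov type were turned into Fredholm determinants in this way in \cite{GL} and, on the torus, in \cite{DDG}. The idea of differentiating the logarithm of a Toeplitz plus Hankel determinant until it becomes constant is taken from Basor and Ehrhardt \cite[Theorem 2.5]{BE}, and the first relation in \eqref{inter} below is a form of their product rule for even symbols. Quadratic growth of $\log F$ is also what the prepotential expansion of \cite{NO} suggests, and in type $\widetilde{A}$ there is a proof by traces of vertex operators \cite{CO}. What we add is the particular operator \eqref{factor}, its link with doubled distinct partitions, and the resulting proof of \eqref{eqmain}.
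\end{Remark}

Section~\ref{section1} fixes the notation and lists the hook lengths of a doubled distinct partition. In Section~\ref{section2} we build the determinant (Section~\ref{secmatrix}), bound the degree of its logarithm (Section~\ref{secdegree}), and deduce the theorem (Section~\ref{secproof}). Section~\ref{section3} contains some remarks and a question.

\section{Integer partitions and hook lengths}\label{section1}

\subsection{Definitions}
Let $\lambda$ be a partition, with weight $|\lambda|$ and conjugate $\lambda^*$. We draw its Ferrers diagram in French convention, and $(i,j)$ is the box in row $i$ and column $j$. This box has \emph{hook length} $h=\lambda_i+\lambda_j^*-i-j+1$. Its \emph{sign} $\varepsilon_h$ is $-1$ if $i>j$, that is, if it lies strictly above the diagonal, and is $1$ otherwise. A product over the multi-set $\mathcal{H}(\lambda)$ of hook lengths has one factor for each box. We write $d$ for the side of the Durfee square, which is the number of diagonal boxes, and $\delta_\lambda:=(-1)^d$.

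The set $DD$ of \emph{doubled distinct partitions} consists of those $\lambda$ with $\lambda_i=\lambda_i^*+1$ for $1\leq i\leq d$. For such a partition we set
\[
\mu_i:=\lambda_i-i=\lambda_i^*-i+1 \qquad (1\leq i\leq d).
\]
A partition is determined by the arms and legs of its diagonal boxes. Hence $\lambda\mapsto\mu$ is a bijection from $DD$ to the partitions $\mu_1>\cdots>\mu_d>0$ with distinct parts, and $|\lambda|=2|\mu|$.

From now on $u$ is an indeterminate, and
\[
W_\lambda:=\prod_{h\in\mathcal{H}(\lambda)}\left(1-\frac{u}{h\,\varepsilon_h}\right),
\qquad
F:=\sum_{\lambda\in DD}\delta_\lambda\,x^{|\lambda|/2}\,W_\lambda\in\mathbb{Q}[u][[x]].
\]

\subsection{Hook lengths of doubled distinct partitions}
The next lemma is the classical description of hook lengths in Frobenius coordinates (compare \cite[I.1, Example 1]{MAC}).

\begin{lemma}\label{hooks}
Let $\lambda\in DD$ and $1\leq i\leq d$. Put $S_i:=\{\mu_i-\mu_j : i<j\leq d\}$.
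\begin{itemize}
\item[(i)] For $j\leq d$, the box $(i,j)$ has hook length $\mu_i+\mu_j$.
\item[(ii)] The boxes $(i,k)$ with $k>d$ have hook lengths $\{1,\ldots,\mu_i\}\setminus S_i$.
\item[(iii)] The boxes $(k,i)$ with $k>d$ have hook lengths $\{1,\ldots,\mu_i-1\}\setminus S_i$.
\end{itemize}
In \textup{(ii)} and \textup{(iii)} each value occurs once.
\end{lemma}

\begin{proof}
Part (i) is the definition. For (ii), follow the border of the diagram from the end of row $i$ to the corner of the Durfee square. This path consists of the ends of the rows $i,\ldots,d$ and the tops of the columns $d+1,\ldots,\lambda_i$. Number its edges $0,1,\ldots,\mu_i$ in order. The end of row $j$ receives the number $(j-i)+(\lambda_i-\lambda_j)=\mu_i-\mu_j$. The top of column $k$ receives $(\lambda_k^*-i+1)+(\lambda_i-k)$, the hook length of $(i,k)$. This proves (ii). The same argument for $\lambda^*$, with every $\mu_j$ replaced by $\mu_j-1$, proves (iii).
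\end{proof}

For example, $\lambda=(5,3,1,1)$ has $\mu=(4,1)$ and $S_1=\{3\}$. The numbers $h\varepsilon_h$ in its four rows are $(8,5,4,2,1)$, $(-5,2,1)$, $(-2)$ and $(-1)$.

The sign is $1$ in (ii) and $-1$ in (iii), and two distinct boxes $(i,j)$ and $(j,i)$ of the Durfee square have opposite signs. Therefore, in $\mathbb{Q}(u)$,
\begin{equation}\label{hookproduct}
W_\lambda=\prod_{i=1}^d w_{\mu_i}\prod_{1\leq i<j\leq d}\frac{1-u^2/(\mu_i+\mu_j)^2}{1-u^2/(\mu_i-\mu_j)^2},
\end{equation}
where
\[
w_m:=\left(1-\frac{u}{2m}\right)\prod_{k=1}^{m}\left(1-\frac{u}{k}\right)\prod_{k=1}^{m-1}\left(1+\frac{u}{k}\right).
\]

\section{The formula in type $\widetilde{C}$}\label{section2}

\subsection{Hook products as principal minors}\label{secmatrix}
Define polynomials $e_k$ and $f_k$ in $u$, equal to zero for $k<0$, by
\[
E:=(1-z)^{u-1}=\sum_{k}e_kz^k,\qquad E^{-1}=\sum_{k}f_kz^k.
\]
For $i\geq0$ and $j\geq1$, set
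\begin{equation}\label{defL}
L_{ij}:=\sum_{k=0}^{i}f_{i-k}\,(e_{j+k}+e_{j-1-k}).
\end{equation}

\begin{proposition}\label{minor}
For every $\lambda\in DD$, we have $\delta_\lambda W_\lambda=\det\left(L_{\mu_i\mu_j}\right)_{1\leq i,j\leq d}$.
\end{proposition}

\begin{proof}
Let $p_i$ be the coefficient of $z^i$ in $(1-z)^{-u}$, so that $p_{-1}=0$, and let $q_j:=je_j$. The binomial theorem gives
\[
p_i=\frac{i+u-1}{u-1}\,f_i,\qquad p_{i-1}=\frac{i}{u-1}\,f_i,\qquad q_{j+1}=(j+1-u)\,e_j.
\]
Hence, for all integers $i\geq 0$ and $j$,
\begin{align*}
p_iq_j-p_{i-1}q_{j+1}&=(i+j)\,f_ie_j,\\
p_{i-1}q_j-p_iq_{j+1}&=(i-j+u-1)\,f_ie_j.
\end{align*}
Apply the first relation at $(i-k,j+k)$ and the second at $(i-k,j-1-k)$, and sum over $0\leq k\leq i$. Both sums telescope, and we get
\begin{equation}\label{closed}
L_{ij}=\frac{p_iq_j}{i+j}-\frac{p_iq_j}{i-j+u}=\frac{p_i\,q_j\,(u-2j)}{(i+u/2)^2-(j-u/2)^2}.
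\end{equation}
For $m\geq1$ we have $p_m=\frac{u}{m}\prod_{k=1}^{m-1}(1+u/k)$ and $q_m=m\prod_{k=1}^{m}(1-u/k)$, so $L_{mm}=-w_m$.

Now recall Cauchy's formula
\[
\det\left(\frac{1}{\alpha_i-\beta_j}\right)=\prod_i\frac{1}{\alpha_i-\beta_i}\;\prod_{i<j}\frac{(\alpha_i-\alpha_j)(\beta_j-\beta_i)}{(\alpha_i-\beta_j)(\alpha_j-\beta_i)}.
\]
Take $\alpha_i=(\mu_i+u/2)^2$ and $\beta_j=(\mu_j-u/2)^2$. The numerator in \eqref{closed} only rescales rows and columns, so
\[
\det\left(L_{\mu_i\mu_j}\right)=\prod_i(-w_{\mu_i})\prod_{i<j}\frac{(\mu_i-\mu_j)^2\left((\mu_i+\mu_j)^2-u^2\right)}{(\mu_i+\mu_j)^2\left((\mu_i-\mu_j)^2-u^2\right)}.
\]
By \eqref{hookproduct}, this equals $(-1)^dW_\lambda$.
\end{proof}

\subsection{The degree of $\log F$}\label{secdegree}
Fix $n\geq1$. Throughout this subsection we work over the ring $R:=\mathbb{Q}[u][x]/(x^n)$, and a prime denotes $\partial/\partial u$.

By an \emph{operator} we mean a matrix $(P_{ij})_{i,j\geq0}$ over $R$ with finitely many nonzero entries in each row. Operators form a ring, and they act on $R[[z]]$ by $z^j\mapsto\sum_iP_{ij}z^i$. We identify a power series in $z$ with the lower triangular operator of multiplication by it. Call an operator \emph{finite} if it has finitely many nonzero columns. Finite operators have a trace, and they form a two-sided ideal which is stable under differentiation. Writing $[P,Q]:=PQ-QP$, we have
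\begin{equation}\label{trace}
\tr\,[P,Q]=0\quad\text{if $P$ or $Q$ is finite},
\end{equation}
because the sum $\sum_{i,j}P_{ij}Q_{ji}$ then has finitely many nonzero terms.

Let $K_{ij}:=L_{ij}x^j$ for $j\geq1$, let $K_{i0}:=0$, and put $U:=1+K$. Since $x^n=0$, the operator $K$ is finite and nilpotent, so $U$ is invertible. Moreover $U$ is block triangular, and its diagonal blocks are $U_n:=(U_{ij})_{0\leq i,j<n}$ and an identity matrix. Expanding $\det U_n$ in principal minors of $K$ and applying Proposition~\ref{minor}, we find that $\det U_n=F$ in $R$. Jacobi's formula therefore gives
\begin{equation}\label{jacobi}
(\log F)'=\tr\left(U_n^{-1}U_n'\right)=\tr\left(U^{-1}U'\right).
\end{equation}

We now compute $U'$. Put $\ell:=\log(1-z)$, so that $E'=\ell E$.

\begin{lemma}\label{derivative}
There are operators $A$ and $B$, independent of $u$, such that
\[
U'=CU-UB,\qquad\text{where } C:=E^{-1}AE-\ell.
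\]
\end{lemma}

\begin{proof}
Let $R((z))$ be the ring of Laurent series $g=\sum_kg_kz^k$ with finitely many negative powers, and let $y_j:=z^j+x^jz^{-j}$ for $j\geq0$. Define $\iota:R[[z]]\to R((z))$ and $\pi:R((z))\to R[[z]]$ by
\[
\iota(g):=g_0+\sum_{j\geq1}g_j\,y_j,\qquad \pi(g):=\sum_{k\geq0}(g_k+g_{-1-k})\,z^k.
\]
The map $\pi$ fixes power series, and \eqref{defL} says that $E^{-1}\pi(Ez^{-j})=\sum_iL_{ij}z^i$. Hence, as a composition of maps,
\begin{equation}\label{factor}
U=E^{-1}\,\pi\,E\,\iota.
\end{equation}
We split $\ell$ into a part suited to $\pi$ and a part suited to $\iota$:
\begin{equation}\label{split}
\ell=a-b,\qquad a:=\sum_{m\geq1}\frac{x^m(z^m+z^{-m})}{m(1-x^m)},\qquad b:=\sum_{m\geq1}\frac{y_m}{m(1-x^m)}.
\end{equation}
As $x^n=0$, the series $a$ is a Laurent polynomial and $b$ lies in $R((z))$. For $g\in R[[z]]$, let $Ag:=\pi(ag)$, and let $Bg$ be the series obtained by deleting the negative powers of $z$ from $b\,\iota(g)$. The coefficients of $z^i$ in $Ag$ and $Bg$ involve only $g_0,\ldots,g_{i+n}$, so $A$ and $B$ are operators. They do not depend on $u$. We claim that
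\begin{equation}\label{inter}
\pi\,a=A\,\pi\qquad\text{and}\qquad b\,\iota=\iota\,B.
\end{equation}

The kernel of $\pi$ is spanned by the elements $r_k:=z^k-z^{-1-k}$, $k\in\mathbb{Z}$. Since $(z^m+z^{-m})r_k=r_{k+m}+r_{k-m}$, this kernel is stable under multiplication by $a$. It contains $g-\pi(g)$ for every $g\in R((z))$, so $\pi(ag)=\pi(a\,\pi(g))$. This is the first relation.

The image of $\iota$ consists of the possibly infinite linear combinations of the $y_j$, and contains $b$. It is closed under multiplication, because $y_jy_m=y_{j+m}+x^my_{j-m}$ for $j\geq m$, where the last term vanishes if $m\geq n$. So $b\,\iota(g)$ lies in this image. Deleting negative powers is a left inverse of $\iota$, and the second relation follows.

Finally, we differentiate \eqref{factor} and use \eqref{split} and \eqref{inter}:
\[
U'=-\ell U+E^{-1}\pi\,(a-b)E\,\iota=-\ell U+E^{-1}A\,\pi E\iota-E^{-1}\pi E\iota\,B.
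\]
As $\pi E\iota=EU$, the right-hand side is $CU-UB$.
\end{proof}

\begin{proposition}\label{degree}
Every coefficient of $\log F$, as a series in $x$, is a polynomial in $u$ of degree at most $2$.
\end{proposition}

\begin{proof}
Put $Z:=C-B$. By Lemma~\ref{derivative}, we have $U'=[C,K]+UZ$. Since $K$ commutes with $U^{-1}$, this gives
\[
U^{-1}U'=[U^{-1}C,K]+Z.
\]
Both $U'=K'$ and $K$ are finite, so $Z$ is finite. By \eqref{trace} and \eqref{jacobi}, we obtain $(\log F)'=\tr Z$. Next, $A$, $B$ and $\ell$ do not depend on $u$, and $E'=\ell E$. Therefore
\[
Z'=C'=[C,\ell],\qquad Z''=[C',\ell]=[Z',\ell].
\]
As $Z'$ is finite, \eqref{trace} gives $(\log F)'''=\tr Z''=0$. This holds modulo $x^n$ for every $n$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secproof}
For $u=0$, every $W_\lambda$ equals $1$, so
\[
F=\sum_{\mu_1>\cdots>\mu_d>0}(-1)^dx^{|\mu|}=\prod_{k\geq1}(1-x^k).
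\]
If $\lambda\in DD$ is not empty, Lemma~\ref{hooks} shows that its row $d$ contains boxes of sign $1$ with hook lengths $1,\ldots,\mu_d$ and $2\mu_d$. This list includes both $1$ and $2$, so $W_\lambda$ vanishes at $u=1$ and at $u=2$. Hence $F=1$ at these two points.

Thus \eqref{eqlog} holds for $u=0,1,2$. By Proposition~\ref{degree}, it holds identically. Setting $u=2t+2$ gives $(u-1)(u-2)/2=2t^2+t$, and \eqref{eqmain} follows as an identity of formal power series, for every complex $t$.

It remains to check convergence. A partition of weight $N\geq1$ is covered by $d\leq\sqrt{N}$ rows and $d$ columns, and the hook lengths in any one row or column are distinct. So, for complex $u$,
\[
|W_\lambda|\leq\exp\Bigl(|u|\sum_{h\in\mathcal{H}(\lambda)}\frac1h\Bigr)\leq\exp\left(2|u|\sqrt{N}\,(1+\log N)\right)=e^{o(N)}.
\]
The series $\sum_{\lambda\in DD}r^{|\lambda|/2}=\prod_{k\geq1}(1+r^k)$ converges for all $0\leq r<1$, so the sum in \eqref{eqmain} converges absolutely for $|x|<1$. With principal powers on the left, both sides are holomorphic in the unit disc and have the same Taylor series. \qed

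\section{Concluding remarks and questions}\label{section3}

The splitting \eqref{split} has a simple origin. It is the logarithm of the factorization
\[
1-z=\frac{\prod_{k\geq1}(1-x^{k-1}z)(1-x^k/z)}{\prod_{k\geq1}(1-x^kz)(1-x^k/z)},
\]
whose numerator is invariant under $z\mapsto x/z$ and whose denominator is invariant under $z\mapsto1/z$. The numerator is Jacobi's theta product, but the proof uses only its symmetry and never its series expansion.

In \cite{PET}, the symplectic hook formula and the refinement of Kostant's theorem are derived from Theorem~\ref{main}. So is the extension to hook lengths divisible by a given odd integer, with the help of \eqref{nekrasov} and the Littlewood decomposition. We have not reproved these consequences, but their derivations no longer need the Macdonald identity of type $\widetilde{C}$.

Finally, the splitting \eqref{split} extends by linearity to any power series $\ell$ without constant term. It would be interesting to know whether the method gives equally short proofs of the $q$-analogues in \cite{WAH}, and of the formula for self-conjugate partitions in \cite{PET2}.

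\end{document}
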